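\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Remarks}
\newcommand{\A}{\mathscr{A}}
\newcommand{\tP}{\tilde{\Phi}}
\newcommand{\eps}{\varepsilon}

\title{A Short Derivation of the Free Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of Demni's theorem: for $0<\lambda\leq 1$ and $1/\theta\geq\lambda+1$, the free Jacobi process $J$ and its complement $P-J$ stay injective, and $J$ solves a free SDE driven by a complex free Brownian motion. First, we identify the noise by observing that its Riemann sums are already circular. Second, we obtain injectivity at all positive times by differentiating a regularized log-determinant along one explicit curve and completing a square. No assumption on the starting point is needed.
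\end{abstract}
\maketitle

\section{Introduction}
The free stochastic calculus of Biane and Speicher \cite{BS} describes large matrix diffusions by SDEs. Capitaine and Donati-Martin \cite{CD} treated the Wishart case and Demni \cite{D} the Jacobi case. Demni derives the free Jacobi SDE as long as $J_t$ and $P-J_t$ are injective, using polar decompositions and two applications of the free L\'evy characterization \cite{BCG}. He then proves injectivity in two situations. In the stationary one, he computes the law. When $J_0$ and $P-J_0$ are invertible, he extends It\^o's formula to two noises, deduces a recurrence for the moments, and sums it to bound the trace of $\log(P-J_t)$.

Injectivity at positive times is in fact known for every starting point. As explained by Collins and Kemp \cite[Proposition 1.2]{CK} and by Izumi and Ueda \cite[Remark 3.5]{IU}, it follows from Voiculescu's theory of the liberation gradient, together with the regularity of the law of the free unitary Brownian motion \cite[Corollaries 1.7 and 8.6, Proposition 8.7, Lemma 12.5]{V99}. Combining this with \cite[Section 3]{D} is the most direct route to the theorem that we know of in the literature.

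The proof below uses no L\'evy characterization, no moment recurrence, no liberation gradient and no information on the law of the free unitary Brownian motion. Its free probabilistic inputs are the basic properties of the stochastic integral and the Wick formula. We keep two ideas from \cite{D}: the formula for the noise, and the use of the trace of a logarithm. Lemma \ref{corner} is a form of Voiculescu's observation that off-diagonal corners of a semicircular element are circular \cite{V90}. Hamilton--Jacobi equations for regularized log-determinants are familiar from work on Brown measures \cite{DHK,DH}, and ours is an integrated form of the known p.d.e.\ for the Cauchy transform \cite{D,DHH,CK,IU}. The characteristics of that p.d.e.\ are studied in \cite{IU,H}. The main saving here is that they are not needed: one explicit curve gives a sufficient inequality. This is the classical device behind the Hopf--Lax formula and the Harnack inequality of Li and Yau \cite{LY}.

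Section 2 contains the definitions and the statement. In Section 3 we derive the SDE from injectivity, and in Section 4 we prove injectivity, which completes the proof. Section 5 gives two by-products, on the stationary case and on the Cauchy transform.

\section{Free Jacobi process and statement of the theorem}
Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\Phi$, acting on $L^2(\A,\Phi)$, and let $(\A_t)_{t\geq0}$ be a filtration by von Neumann subalgebras. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the $L^2$ norm.

Let $X$ be a free Brownian motion: it is self-adjoint and adapted, $X_0=0$, and $X_t-X_s$ is semicircular of variance $t-s$ and free from $\A_s$ for $s<t$. A \emph{complex} free Brownian motion is an adapted process $W$ with $W_0=0$ such that $W_t-W_s$ is circular of variance $t-s$ and $\star$-free from $\A_s$. Equivalently, $W=(X^1+iX^2)/\sqrt2$ for a two-dimensional free Brownian motion $(X^1,X^2)$. Given a unitary $Y_0\in\A_0$, the free unitary Brownian motion started at $Y_0$ is the solution of
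\[
dY_t=i\,dX_t\,Y_t-\tfrac12Y_t\,dt .
\]
It is adapted, unitary and norm continuous (cf.\ \cite{B}).

\begin{defi}
Let $P,Q\in\A_0$ be projections with $\Phi(Q)=\theta$ and $\Phi(P)=\alpha:=\lambda\theta>0$. Put $Q_t=Y_tQY_t^\star$. The free Jacobi process with parameters $(\lambda,\theta)$ is
\[
J_t=PQ_tP,
\]
viewed in $P\A P$, with unit $P$, state $\tP=\Phi/\alpha$ and filtration $(P\A_tP)_{t\geq 0}$.
\end{defi}

This includes the processes of \cite{D}; we assume no relation between $P$, $Q$ and $Y_0$. Functions of $J_t$, inverses and injectivity always refer to $P\A P$. Since $\Phi$ is faithful, a positive element is injective if and only if its law has no atom at $0$.

\begin{teo}\label{main}
Suppose that $\lambda\leq1$ and $1/\theta\geq\lambda+1$, that is,
\begin{equation}\label{range}
\alpha\leq\min(\theta,1-\theta).
\end{equation}
Then, whatever $J_0$ is, the operators $J_t$ and $P-J_t$ are injective for every $t>0$, and there is a complex free Brownian motion $W$ in $(P\A P,(P\A_tP),\tP)$ such that, on $[0,\infty[$,
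\begin{equation}\label{sde}
dJ_t=\sqrt{\lambda\theta}\,\sqrt{P-J_t}\,dW_t\,\sqrt{J_t}+\sqrt{\lambda\theta}\,\sqrt{J_t}\,dW_t^\star\,\sqrt{P-J_t}+(\theta P-J_t)\,dt .
\end{equation}
Moreover, \eqref{range} holds automatically if $J_0$ and $P-J_0$ are injective.
\end{teo}

In the numbering of the arXiv version of \cite{D}, this contains Theorem 1 (with lifetime $T=\infty$), Proposition 4 and Corollary 3, as well as the SDE in the stationary case.

\section{Free stochastic calculus and the Jacobi equation}
\subsection{Standard facts}
We use the following three facts.

\smallskip
(a) \emph{The integral} \cite[Section 3]{BS}. Let $a,b$ be adapted, bounded in norm and $L^2$-continuous on $]0,\infty[$. Then $\int_s^ta_r\,dX_r\,b_r$ is defined in $L^2$, is orthogonal to $\A_s$, and satisfies
\[
\Big\|\int_s^ta_r\,dX_r\,b_r\Big\|_2^2=\int_s^t\|a_r\|_2^2\,\|b_r\|_2^2\,dr .
\]
For $s>0$, it is the $L^2$-limit of its left Riemann sums. The same holds for integrals against a complex free Brownian motion. If $a,b$ are norm continuous, then also
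\begin{equation}\label{bg}
\Big\|\int_s^ta_r\,dX_r\,b_r\Big\|^2\leq 8\int_s^t\|a_r\|^2\,\|b_r\|^2\,dr .
\end{equation}

(b) \emph{The product rule} \cite[Section 4.1]{BS}. One has $d(MN)=dM\,N+M\,dN+dM\,dN$, with $dX_t\,a_t\,dX_t=\Phi(a_t)\,dt$. It gives $dQ_t=i(dX_t\,Q_t-Q_t\,dX_t)+(\theta-Q_t)\,dt$ or, with $Q_t^\perp=1-Q_t$,
\begin{equation}\label{dQ}
dQ_t=iQ_t^\perp\,dX_t\,Q_t-iQ_t\,dX_t\,Q_t^\perp+(\theta-Q_t)\,dt .
\end{equation}

(c) \emph{The Wick formula} (cf.\ \cite{NS}). Let $\mathscr B$ be a unital $\star$-subalgebra. A self-adjoint $x$ is semicircular of variance $h$ and free from $\mathscr B$ if and only if
\begin{equation}\label{wick}
\Phi(wx)=h\sum_{w=uxv}\Phi(u)\Phi(v)
\end{equation}
for every word $w=b_0xb_1\cdots xb_n$ with $n\geq0$ and $b_j\in\mathscr B$. The sum runs over the occurrences of the letter $x$ in $w$. Similarly, $c$ is circular of variance $h$ and $\star$-free from $\mathscr B$ if and only if
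\begin{equation}\label{wickc}
\Phi(wc)=h\sum_{w=uc^\star v}\Phi(u)\Phi(v),\qquad \Phi(wc^\star)=h\sum_{w=ucv}\Phi(u)\Phi(v)
\end{equation}
for all such words in the letters $c,c^\star$. (These recursions sort non-crossing pairings by the partner of the last letter, and they determine all mixed moments.) A circular element of variance $h$ has norm $2\sqrt h$. A sum of $\star$-free circular elements is circular, and the variances add.

\subsection{The equation under injectivity}
Following \cite{D}, take the polar decompositions in $\A_t$
\begin{equation}\label{polar}
iQ_tP=R_t\sqrt{J_t},\qquad Q_t^\perp P=V_t\sqrt{P-J_t}.
\end{equation}
The ranges of $R_t$ and $V_t$ lie in those of $Q_t$ and $Q_t^\perp$, so $V_t^\star R_t=0$. If $J_t$ and $P-J_t$ are injective, then $R_t^\star R_t=V_t^\star V_t=P$.

\begin{lem}\label{corner}
Let $R,V\in\A_s$ satisfy $R^\star R=V^\star V=P$ and $V^\star R=0$. Let $x$ be semicircular of variance $h$ and free from $\A_s$. Then, in $(P\A P,\tP)$, the element $c=\alpha^{-1/2}V^\star xR$ is circular of variance $h$ and $\star$-free from $P\A_sP$.
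\end{lem}

\begin{proof}
Since $R=RP$ and $V=VP$, we have $c\in P\A P$. Let $w$ be a word in $c,c^\star$ with coefficients in $P\A_sP$. Applying \eqref{wick} to $\Phi(wc)=\alpha^{-1/2}\Phi(RwV^\star x)$ gives
\[
\Phi(wc)=\frac h\alpha\sum_{w=uc^\star v}\Phi(RuR^\star)\Phi(VvV^\star)+\frac h\alpha\sum_{w=ucv}\Phi(RuV^\star)\Phi(RvV^\star).
\]
By traciality, the terms of the first sum equal $\Phi(u)\Phi(v)$ and those of the second vanish. Dividing by $\alpha$, we get the first identity of \eqref{wickc} for $\tP$. Exchanging $R$ and $V$ gives the second.
\end{proof}

\begin{pro}\label{noise}
Suppose that $J_t$ and $P-J_t$ are injective for all $t>0$. Then
\[
W_t=\alpha^{-1/2}\int_0^tV_r^\star\,dX_r\,R_r
\]
is a complex free Brownian motion in $P\A P$, and \eqref{sde} holds on $[0,\infty[$.
\end{pro}

\begin{proof}
We first check that the integral exists. As $r\to t>0$,
\[
(R_r-R_t)\sqrt{J_t}=i(Q_r-Q_t)P+R_r\big(\sqrt{J_t}-\sqrt{J_r}\big)\longrightarrow0
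\]
in norm. The $R_r=R_rP$ are contractions and the range of $\sqrt{J_t}$ is dense in that of $P$. Hence $R_r\to R_t$ strongly, and so in $L^2$. The same holds for $V$, so (a) applies.

For $0<s=t_0<\dots<t_n=t$, consider the Riemann sum
\[
\sum_{k=0}^{n-1}\alpha^{-1/2}\,V_{t_k}^\star(X_{t_{k+1}}-X_{t_k})R_{t_k}.
\]
By Lemma \ref{corner}, the term of index $k$ is circular of variance $t_{k+1}-t_k$ and $\star$-free from $P\A_{t_k}P$, which contains $P\A_sP$ and the earlier terms. The sum is therefore circular of variance $t-s$, $\star$-free from $P\A_sP$, and of norm $2\sqrt{t-s}$. Closed norm balls of $P\A_tP$ are closed in $L^2$, and mixed moments are $L^2$-continuous on them. So the limit $W_t-W_s$ lies in $P\A_tP$ and has the same three properties. The case $s=0$ follows in the same way by letting $s\downarrow0$.

Finally, multiply \eqref{dQ} by $P$ on both sides and insert \eqref{polar}:
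\[
dJ_t=\sqrt{P-J_t}\,V_t^\star\,dX_t\,R_t\sqrt{J_t}+\sqrt{J_t}\,R_t^\star\,dX_t\,V_t\sqrt{P-J_t}+(\theta P-J_t)\,dt .
\]
The identity $\int aV^\star\,dX\,Rb=\sqrt\alpha\int a\,dW\,b$ is immediate for adapted step processes $a,b$ in $P\A P$, and extends to norm continuous ones by the isometry in (a). Together with its adjoint, it gives \eqref{sde}.
\end{proof}

\section{Injectivity: the general setting}
For $t\geq0$ and $\eps>0$, we set, with the unnormalized trace $\Phi$,
\[
L(t,\eps)=\Phi\big(\log(\eps P+J_t)\big),\qquad g=\partial_\eps L=\Phi\big((\eps P+J_t)^{-1}\big),\qquad a=\alpha-\eps g .
\]

\begin{lem}\label{hj}
For all values of the parameters, $L$ is of class $C^1$ and
\begin{equation}\label{HJ}
\partial_tL=(\theta-\alpha)g+\eps g^2-a(1-a).
\end{equation}
\end{lem}

\begin{proof}
Fix $t,\eps$ and let $K=(\eps P+J_t)^{-1}\in P\A_tP$. Then $\Phi(K)=g$ and $\Phi(KQ_t)=\Phi(KJ_t)=a$. For small $h>0$, put
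\[
D=Q_{t+h}-Q_t,\qquad x=X_{t+h}-X_t,\qquad N=iQ_t^\perp xQ_t-iQ_txQ_t^\perp .
\]
By \eqref{dQ} and \eqref{bg}, $\|D\|=O(\sqrt h)$. Thus the integrands in \eqref{dQ} vary by $O(\sqrt h)$ on $[t,t+h]$, and a second use of \eqref{bg} gives $\|D-N\|=O(h)$. The function $u\mapsto\Phi(\log(\eps P+J_t+uPDP))$ on $[0,1]$ has derivative $\Phi((\eps P+J_t+uPDP)^{-1}D)$, and its third derivative is bounded by $2\eps^{-3}\|D\|^3$. Taylor's formula yields
\[
L(t+h,\eps)-L(t,\eps)=\Phi(KD)-\tfrac12\Phi(KNKN)+O(h^{3/2}).
\]
Stochastic integrals over $[t,t+h]$ are orthogonal to $\A_t$, so $\Phi(KD)=h(\theta g-a)+o(h)$. Next, $\Phi(uxvx)=h\Phi(u)\Phi(v)$ for $u,v\in\A_t$, and $\Phi(Q_tKQ_t^\perp)=\Phi(Q_t^\perp KQ_t)=0$, so
\[
\Phi(KNKN)=2h\,\Phi(KQ_t)\,\Phi(KQ_t^\perp)=2h\,a(g-a).
\]
The right derivative of $L$ in $t$ is therefore $\theta g-a-a(g-a)=(\theta-a)g-a(1-a)$, which is the right side of \eqref{HJ}. This expression, $L$ and $\partial_\eps L$ are all continuous in $(t,\eps)$, so $L$ is $C^1$.
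\end{proof}

\begin{pro}\label{inj}
If $\alpha\leq\theta$, then for every $t>0$,
\[
\Phi(\log J_t)\geq2\alpha\log t-\tfrac54\,t .
\]
In particular, $J_t$ is injective.
\end{pro}

\begin{proof}
By \eqref{HJ}, $\partial_tL\geq\eps g^2-\frac14$. Fix $\delta>0$ and let $y=t+\delta-s$ for $0\leq s\leq t$. With $g$ evaluated at $(s,y^2)$,
\[
\frac d{ds}L(s,y^2)\geq y^2g^2-\frac14-2yg=(yg-1)^2-\frac54\geq-\frac54 .
\]
Hence
\[
L(t,\delta^2)\geq L\big(0,(t+\delta)^2\big)-\tfrac54\,t\geq2\alpha\log t-\tfrac54\,t .
\]
Let $\delta\downarrow0$ and use monotone convergence. An atom at $0$ in the law of $J_t$ would make the limit $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $Q$ by $1-Q$ changes $J_t$ into $P-J_t$ and $\theta$ into $1-\theta$. Under \eqref{range}, Proposition \ref{inj} thus shows that $J_t$ and $P-J_t$ are injective for $t>0$, and Proposition \ref{noise} gives \eqref{sde}. For the last assertion, if $J_0$ is injective, then $\alpha=\Phi(R_0^\star R_0)=\Phi(R_0R_0^\star)\leq\Phi(Q_0)=\theta$. Likewise, if $P-J_0$ is injective, then $\alpha=\Phi(V_0V_0^\star)\leq1-\theta$.
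\end{proof}

\begin{note}
1/ Under \eqref{range} we have $0\leq a\leq\alpha\leq1/2$, so $\partial_tL\geq-\alpha(1-\alpha)$. Integrating at fixed $\eps$, with $1-Q$ in place of $Q$, and letting $\eps\downarrow0$ recovers the bound of \cite{D}:
\[
\tP(\log(P-J_t))\geq\tP(\log(P-J_0))-(1-\lambda\theta)t .
\]
It is the term $\eps g^2$ that lets $\eps$ move, and so removes the condition on $J_0$.

2/ Proposition \ref{inj} says that $P\wedge Q_t^\perp=0$ when $\Phi(P)\leq\Phi(Q)$. Applied also to the complementary projections, it reproves Voiculescu's result that $P$ and $Q_t$ are in general position for $t>0$.
\end{note}

\section{On the stationary case and the Cauchy transform}
This section is not needed for Theorem \ref{main}. It shows that two further results of \cite{D} can be read from \eqref{HJ}. Let $G_t(z)=\tP((zP-J_t)^{-1})$, so that $g=-\alpha G_t(-\eps)$.

\begin{cor}
If the law of $J_t$ does not depend on $t$ and $\alpha<\min(\theta,1-\theta)$, then $J_t$ and $P-J_t$ are invertible.
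\end{cor}

\begin{proof}
With $\beta=\theta-\alpha+(1-2\alpha)\eps$, equation \eqref{HJ} reads
\begin{equation}\label{HJ2}
\partial_tL=\eps(1+\eps)g^2+\beta g-\alpha(1-\alpha).
\end{equation}
Here the left side vanishes and $g>0$, so
\[
g=\frac{2\alpha(1-\alpha)}{\beta+\sqrt{\beta^2+4\alpha(1-\alpha)\eps(1+\eps)}} .
\]
As $\beta>0$ at $\eps=0$, this function is analytic near $0$ and real for small real $\eps$. By Stieltjes inversion, the law of $J_t$ gives no mass to some neighbourhood of $0$. Since $\Phi$ is faithful, $J_t$ is invertible. For $P-J_t$, replace $Q$ by $1-Q$.
\end{proof}

\begin{cor}
For all parameters, all starting points and all $z\in\mathbb C\setminus[0,1]$,
\[
\partial_tG_t=\partial_z\Big\{\big[(1-2\lambda\theta)z-\theta(1-\lambda)\big]G_t+\lambda\theta\,z(z-1)G_t^2\Big\}.
\]
\end{cor}

\begin{proof}
Integrate \eqref{HJ2} in time, differentiate in $\eps$ and put $z=-\eps$. This gives the time-integrated equation for $z<0$, and analytic continuation extends it to $\mathbb C\setminus[0,1]$.
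\end{proof}

\section{Conclusion}
The theorem rests on two short computations. Lemma \ref{corner} identifies the noise once $P$ embeds isometrically in both $Q_t$ and $Q_t^\perp$. Lemma \ref{hj}, through Proposition \ref{inj}, shows that the polar parts provide such embeddings at every positive time whenever the traces allow it. In particular, under \eqref{range} the equation also holds for the process started at $J_0=P$, which the hypotheses of \cite{D} exclude.

\end{document}
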